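\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Automorphisms of Products of Drinfeld Spaces, without Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon proved that every analytic automorphism of a product of Drinfeld spaces, over possibly different local fields, is projective linear up to a permutation of the factors. We give a short proof, which includes Berkovich's theorem for a single factor. It rests on function theory in one variable and a degree count over the residue field.
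\end{abstract}
\maketitle

\section{Introduction}

By a theorem of H. Cartan \cite{car}, an automorphism of a product of bounded complex domains acts on each factor separately, provided it is close to the identity. For products of Drinfeld spaces, the non-Archimedean counterparts of bounded symmetric domains, Alon \cite{alon} found all the automorphisms. Our aim is to prove his theorem by elementary means.

Fix a non-Archimedean local field $l$, of any characteristic, and a complete non-Archimedean extension $K$ of $l$. For a finite extension $k$ of $l$ inside $K$ and $d\geq 1$, the Drinfeld space $\Omega^d_{k,K}$ is the complement of the $k$-rational hyperplanes in the Berkovich projective space $\PR^d_K$. Take $r$ such fields $k_1,\dots,k_r$ and dimensions $d_1,\dots,d_r$.

\begin{theorem}[Alon]\label{T}
Let $M\subseteq S_r$ consist of the permutations $\sigma$ with $(k_{\sigma(i)},d_{\sigma(i)})=(k_i,d_i)$ for every $i$. Then
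$$\Aut_K\Big(\prod_{i=1}^r\Omega^{d_i}_{k_i,K}\Big)=M\ltimes\prod_{i=1}^r PGL_{d_i+1}(k_i).$$
\end{theorem}

For $r=1$ this is due to Berkovich \cite{ber}; in characteristic zero see also Ishida and Kato \cite{ik}. Berkovich realizes the Bruhat-Tits building as the set of maximal points of the Drinfeld space, and recovers an automorphism from its action on the building by means of the projection to an apartment. Alon follows this plan for products, and repairs a gap caused by the duality of the building. To do so he analyzes labellings of polysimplicial complexes, subdivides the buildings, and embeds them in buildings over a common field.

We use neither these results nor the simplicial structure of the building. The proof has three steps.

First, an invertible function on a product of Drinfeld spaces is a product of functions on the factors. Applied to $f$ and $1-f$, this shows that \emph{every} morphism from the product to a Drinfeld space depends on one factor only (section \ref{sec:prod}). We are left with an isomorphism $\phi$ between two Drinfeld spaces.

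Second, $\phi$ preserves a family of affinoids whose reduction is the Drinfeld space over a finite field (section \ref{sec:vertex}). On these reductions $\phi$ is linear, as we see by counting the zeros of a Jacobian (section \ref{sec:finite}).

Third, we pull back by $\phi$ a monomial section of the anticanonical bundle of $\PR^d$. By the second step, the reductions of the pullback are polynomials. Restriction to lines shows that the pullback is itself a polynomial, and it follows that $\phi$ extends to $\PR^d$ (section \ref{sec:main}).

Several of the ideas come from earlier work. That automorphisms permute the fibers of section \ref{sec:vertex} goes back to \cite{ber}. Lemma \ref{split} is an analytic form of a lemma of Rosenlicht \cite{ros}; invertible functions on products of one-dimensional domains are studied by Gehrmann and Sprehe \cite{gs}. Proposition \ref{finite} is a theorem of R\'emy, Thuillier and Werner \cite{rtw}, who also stress that the problem is one of extending automorphisms; see \cite{cox} for a generalization. The proof in \cite{rtw} uses Berkovich spaces and the Chow ring of an iterated blow-up. We replace it by a count modelled on the Wronskian proof of the Mason-Stothers theorem. As far as we know, this count and the passage from finite to local fields are new. Everything that we use without proof is textbook material, and is recalled where it is needed.

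\section{Lines in the Drinfeld space}\label{sec:lines}

Until the proof of theorem \ref{T}, we assume that $K$ is algebraically closed. Its residue field is $\kappa$, and a bar denotes reduction. A \emph{point} means a $K$-point, unless we speak of a Berkovich point. Our spaces are reduced and strictly analytic, so functions and morphisms are determined by their values at points. A \emph{unit} is an invertible function.

Let $\Omega=\Omega^d_{k,K}$, let $\Fq\subset\kappa$ be the residue field of $k$, and let $V=\bigoplus_{i=0}^d kT_i$ be the space of $k$-rational linear forms. Let $C\subset\A^{d+1}_K$ be the cone over $\Omega$, that is, the locus where no nonzero $v\in V$ vanishes. For points $a,b$ of $C$, the vector $b+za$ lies in $C$ exactly when $z$ is outside
$$S(a,b)=\{-v(b)/v(a) : 0\neq v\in V\}\subset K^*.$$
This set is compact, being a continuous image of $\PR^d(k)$. The morphism $z\mapsto[b+za]$ from $\PR^1\setminus S(a,b)$ to $\Omega$ takes $0$ to $[b]$ and $\infty$ to $[a]$.

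Now let $S\subset K$ be any nonempty compact set. Given $\varpi\in K^*$, cover $S$ by finitely many disjoint discs $|z-\alpha_i|<|\varpi|$ with $\alpha_i\in S$. Their complement $U_\varpi$ in $\PR^1$ is a connected affinoid, and these affinoids exhaust $\PR^1\setminus S$ as $\varpi\to0$. We recall two facts from \cite[\S2.2]{fvdp}. A nonzero analytic function on $U_\varpi$ has finitely many zeros. Every analytic function on $U_\varpi$ has a uniformly convergent Mittag-Leffler expansion
\begin{equation}\label{ML}
h=h(\infty)+\sum_i\sum_{j\geq1}c_{ij}\Big(\frac{\varpi}{z-\alpha_i}\Big)^j,\qquad |c_{ij}|\leq\|h\|,
\end{equation}
where $\|\cdot\|$ is the supremum norm. The first part of the next lemma is Motzkin's factorization \cite{mot}.

\begin{lemma}\label{line}
Let $f$ be a unit on $\A^1\setminus S$ which is meromorphic at $\infty$, with leading term $cz^n$.
\begin{enumerate}
\item There are integers $m_i$ with sum $n$, and an analytic function $h$ on $U_\varpi$ with $h(\infty)=0$ and $\|h\|<1$, such that
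$$f=c\,(1+h)\prod_i(z-\alpha_i)^{m_i}.$$
\item Fix $i$, and let $\gamma\in K^*$ and $R\in\kappa(z)^*$. Suppose that $\gamma f(\alpha_i+\varpi z)$ reduces to $R(\bar z)$ for all $z\in O_K$ outside finitely many residue classes. Then $m_i=\ord_0R$.
\item If all the $m_i$ are nonnegative for a sequence of $\varpi$ tending to $0$, then $f$ is a polynomial of degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Dividing by $c(z-\alpha_1)^n$, we may assume that $f$ is a unit on $U_\varpi$ with $f(\infty)=1$. Truncating its expansion (\ref{ML}) gives a rational function $g$ with $g(\infty)=1$ and $\|g/f-1\|<1$. Each zero or pole $\beta$ of $g$ therefore satisfies $|\beta-\alpha_i|<|\varpi|$ for some $i$. Since $\|\frac{z-\beta}{z-\alpha_i}-1\|<1$, we may replace the factor $z-\beta$ of $g$ by $z-\alpha_i$.

(2) Put $\delta_j=(\alpha_j-\alpha_i)/\varpi$, so that $|\delta_j|\geq1$ for $j\neq i$. By (1), $R$ is a constant multiple of $z^{m_i}\prod_{|\delta_j|=1}(z-\bar\delta_j)^{m_j}$.

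(3) For a fixed $z\in K\setminus S$ and small $\varpi$, (\ref{ML}) gives $|h(z)|\leq|\varpi|/\dist(z,S)$. Thus $f$ is a pointwise limit of polynomials of degree $n$. Their coefficients converge, by Lagrange interpolation at $n+1$ points.
\end{proof}

\section{Morphisms from a product}\label{sec:prod}

\begin{lemma}\label{split}
Let $\Y$ be a product of Drinfeld spaces. Every unit $u$ on $\Omega\times\Y$ has the form $u(x,y)=u_1(x)u_2(y)$.
\end{lemma}

\begin{proof}
Fix points $a,b$ of $C$, and put $S=S(a,b)$ and $f_y(z)=u([b+za],y)$. The distances between points of a compact ultrametric space accumulate only at $0$. So there are arbitrarily small $\varpi$ for which all the circles $|z-\alpha_i|=|\varpi|$ miss $S$. For such $\varpi$ and a fixed $i$, expand
$$f_y(\alpha_i+\varpi z)=\sum_{m\in\mathbb Z}c_m(y)z^m\qquad(|z|=1).$$
The $c_m$ are analytic on $\Y$, and tend to $0$ uniformly on each affinoid. At every Berkovich point $y$ this series is a unit on the circle, so exactly one of its coefficients has the largest absolute value \cite[9.7.1]{bgr}. The index $m(y)$ of this coefficient is therefore locally constant. Any two points of $\Y$ are joined by a chain of connected curves, namely the lines of section \ref{sec:lines} taken in one factor at a time. Hence $m(y)$ is the same at all points $y$.

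For two points $y,y'$, lemma \ref{line}(2) now shows that all the exponents $m_i$ of $f_y/f_{y'}$ vanish. By lemma \ref{line}(3), $f_y/f_{y'}$ is constant. Comparing its values at $0$ and $\infty$, we find that $u(x,y)/u(x,y')$ does not depend on $x$.
\end{proof}

\begin{prop}\label{factor}
Every morphism from a product $\X=\prod_i\X_i$ of Drinfeld spaces to a Drinfeld space factors through one of the projections $\X\to\X_i$.
\end{prop}

\begin{proof}
Suppose first that $f$ and $1-f$ are units on $\X$, and write $\X=\X_i\times\Y$. By lemma \ref{split}, $f=u_1u_2$, and both $g=f$ and $g=1-f$ satisfy
$$g(x,y)g(x',y')=g(x,y')g(x',y).$$
Subtracting these two identities gives
\begin{align*}
0&=f(x,y)+f(x',y')-f(x,y')-f(x',y)\\
&=\big(u_1(x)-u_1(x')\big)\big(u_2(y)-u_2(y')\big).
\end{align*}
So $u_1$ or $u_2$ is constant. As $i$ was arbitrary, $f$ depends on at most one factor.

Let $f_j$ be the pullback of the affine coordinate $T_j/T_0$ under the given morphism. The functions $f_j$, and $f_j+f_{j'}$ for $j\neq j'$, omit the values $0$ and $1$. So each of them depends on at most one factor. In particular, $f_j$ and $f_{j'}$ cannot be nonconstant functions of two different factors.
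\end{proof}

\section{The Drinfeld space over a finite field}\label{sec:finite}

Write $[m]=1+q+\dots+q^{m-1}$ for the number of lines in $\Fq^m$, and put $N=[d+1]$. Let $\Ob$ be the complement in $\PR^d_\kappa$ of the $N$ hyperplanes defined over $\Fq$. By unique factorization, the units on a complement of finitely many hyperplanes are generated by the constants and the ratios of the equations of these hyperplanes.

Over any field, let
$$\theta=T_0^{d+1}\,d(T_1/T_0)\wedge\dots\wedge d(T_d/T_0)$$
be the usual nowhere vanishing section of the twisted canonical bundle $\omega_{\PR^d}(d+1)$. For a nonzero homogeneous polynomial $P$ of degree $d+1$, the quotient $\theta/P$ is a rational $d$-form. A linear change of coordinates multiplies $\theta$ by its determinant.

\begin{prop}[R\'emy-Thuillier-Werner]\label{finite}
Every $\kappa$-automorphism $\psi$ of $\Ob$ is projective linear.
\end{prop}

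\begin{proof}
Write $\psi=(G_0:\dots:G_d)$, where the $G_i$ are homogeneous of degree $n\geq1$ and have no common factor. We must show that $n=1$. Let $W=\bigoplus_i\Fq T_i$, and let $H$ run over the $N$ rational hyperplanes. For $0\neq w\in W$, all the ratios $w(G)/G_i$ are units on $\Ob$. As the $G_i$ have no common factor, $w(G)$ has no zeros in $\Ob$, and so $\sum_H\ord_Hw(G)=n$. Put
$$m_{H,j}=\dim_{\Fq}\{w\in W:\ord_Hw(G)\geq j\},\qquad a_H=\sum_{j\geq1}m_{H,j},\qquad b_H=\sum_{j\geq1}[m_{H,j}].$$
For $j\geq1$ we have $m_{H,j}\leq d$, again because there is no common factor. We also have $m_{H,1}\geq1$. Otherwise $\ord_H$ would vanish on the pullback of every unit, and hence on every unit of $\Ob$, which is false.

The number $b_H$ is the sum of $\ord_Hw(G)$ over the $N$ lines $\Fq w$ of $W$. Hence $\sum_Hb_H=Nn$, that is,
\begin{equation}\label{count1}
\sum_H(b_H-1)=N(n-1).
\end{equation}

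Next, define the Jacobian $J$ by $\psi^*(\theta/P)=J\theta/P(G)$. It is a homogeneous rational function of degree $(d+1)(n-1)$, independent of $P$. It has no zeros or poles in $\Ob$, since $\psi$ is an automorphism. Given $H$, choose a basis $w_0,\dots,w_d$ of $W$ adapted to the filtration by $\ord_Hw(G)$, so that $\sum_i\ord_Hw_i(G)=a_H$. Up to a constant factor,
$$\frac{J\theta}{w_0(G)\cdots w_d(G)}=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_d}{u_d},\qquad u_i=\frac{w_i(G)}{w_0(G)}.$$
The right side has at most a simple pole along $H$. Indeed, if $t$ is a local equation of $H$, each $du_i/u_i$ is an integer multiple of $dt/t$ plus a form which is regular at the generic point of $H$. So $\ord_HJ\geq a_H-1$, and
\begin{equation}\label{count2}
\sum_H(a_H-1)\leq(d+1)(n-1).
\end{equation}

Let $\lambda$ be the arithmetic mean of $q,q^2,\dots,q^{d-1}$, with $\lambda=1$ if $d=1$. For $1\leq m\leq d$ we have $[m]-1\leq\lambda(m-1)$, and hence also $[m]\leq\lambda m$. Using the first inequality for $j=1$ and the second for $j>1$, we get $b_H-1\leq\lambda(a_H-1)$. Now (\ref{count1}) and (\ref{count2}) give
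$$N(n-1)\leq(d+1)\lambda(n-1).$$
But $q^d\geq2q^{d-1}\geq2\lambda$, so $N=1+(d-1)\lambda+q^d>(d+1)\lambda$. Therefore $n=1$.
\end{proof}

\section{The reduction of an isomorphism}\label{sec:vertex}

Call two points $[x],[y]$ of $\Omega$ equivalent if the norms $v\mapsto|v(x)|$ and $v\mapsto|v(y)|$ on $V$ are proportional. We call the equivalence classes \emph{fibers}. For a basis $e=(e_0,\dots,e_d)$ of $V$, let $C_e$ be the set of $y\in K^{d+1}$ such that the $e_i(y)$ lie in $O_K$ and have $\Fq$-linearly independent reductions. It is a nonempty subset of $C$. Let $F_e$ be its image in $\Omega$. (The $F_e$ are the fibers over the vertices of the building.)

Recall that every ultrametric norm $\rho$ on $V$ has an orthogonal basis, that is, a basis with $\rho(\sum c_ie_i)=\max_i|c_i|\rho(e_i)$ for all $c_i\in k$ \cite[II, \S1]{weil}.

\begin{lemma}\label{fiber}
Every fiber $F$ is the set of points of an affinoid domain, whose canonical reduction $\overline F$ is the complement of at most $N$ hyperplanes in $\PR^d_\kappa$. The fibers with exactly $N$ hyperplanes are the sets $F_e$, and $\overline{F_e}=\Ob$ in the coordinates $e$.
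\end{lemma}

The number of hyperplanes depends only on the variety $\overline F$, as it exceeds the rank of $\mathcal O(\overline F)^*/\kappa^*$ by one.

\begin{proof}
Let $[x]\in F$, and let $e$ be an orthogonal basis for $v\mapsto|v(x)|$. Rescale it so that any two of the numbers $|e_i(x)|$ are either equal, or distinct modulo $|k^*|$. Equality of these numbers divides the indices into blocks. Choose $\gamma_i\in K^*$, depending only on the block of $i$, with $|\gamma_i|=|e_i(x)|$, and use the coordinates $Z_i=e_i/\gamma_i$.

For $0\neq v\in V$, the largest absolute value of a coefficient of $v$ in these coordinates is $|v(x)|$. The coefficients which attain it belong to one block, and their ratios lie in $k$. So the hyperplanes $v=0$ reduce to exactly those $\Fq$-rational hyperplanes whose equations involve a single block. These include the coordinate hyperplanes.

If $\max_i|Z_i(y)|=1$, then $|v(y)|\leq|v(x)|$, with equality if and only if $\bar y$ is off the reduced hyperplane. Equality holds for at least one of the $e_i$. Hence $F$ consists of the points whose reduction avoids all the reduced hyperplanes. In the coordinates $z_i=Z_i/Z_0$, this is the domain $|\Delta|=1$ in the unit polydisc, where $\Delta\in O_K[z]$ lifts the product of their equations. Such a domain is an affinoid with reduction $\operatorname{Spec}\kappa[z,1/\overline\Delta]$ \cite[7.2.6]{bgr}.

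All $N$ hyperplanes occur if and only if there is one block, and then $F=F_e$. Conversely, any basis $e$ is orthogonal, with one block, for each $x\in C_e$.
\end{proof}

Now let $\phi$ be an isomorphism from $\Omega$ to $\Omega'=\Omega^d_{k',K}$. For a monomial $P$ of degree $d+1$ in $T_0,\dots,T_d$, the form $\theta/P$ has no zeros or poles on $\Omega'$. So the equation
$$\phi^*(\theta/P)=\theta/s_P$$
defines a unit $s_P$ on $C$, homogeneous of degree $d+1$.

\begin{prop}\label{reduce}
For every such $P$ and every basis $e$ of $V$, there are $\gamma\in K^*$ and a polynomial $Q$ over $\kappa$ such that for all $y\in C_e$,
$$|\gamma s_P(y)|=1\quad\text{and}\quad\overline{\gamma s_P(y)}=Q\big(\overline{e_0(y)},\dots,\overline{e_d(y)}\big).$$
\end{prop}

\begin{proof}
A fiber has integral reduction, so its supremum norm is multiplicative. A unit $u$ on it thus satisfies $\|u\|\,\|u^{-1}\|=1$, and has constant absolute value. Applying this to the pullbacks of the ratios of $k'$-rational linear forms, we see that $\phi$ maps each fiber into a fiber. The same holds for $\phi^{-1}$. So $\phi$ induces a bijection between the fibers of $\Omega$ and those of $\Omega'$, and corresponding fibers have isomorphic reductions.

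Compare the largest numbers of hyperplanes which occur on the two sides. By lemma \ref{fiber}, the residue field of $k'$ is also $\Fq$, and $\phi(F_e)=F_{e'}$ for some basis $e'$ of the $k'$-rational linear forms. The reduction $\psi$ of $\phi|_{F_e}$ is an automorphism of $\Ob$. By proposition \ref{finite}, it is given by a matrix $g\in GL_{d+1}(\kappa)$.

Use $e$ and $e'$ as coordinates on the source and the target; this changes $\theta$ only by constants. Then $P$ becomes a product of $k'$-rational linear forms. Rescale each of them to have integral coefficients and nonzero reduction. In the affine coordinates $z_i=e_i/e_0$ and $e'_i/e'_0$, we have for some $\gamma\in K^*$
$$\gamma s_P(1,z)=\frac{P(1,\phi(z))}{\det(\partial\phi_i/\partial z_j)}.$$
The functions of norm at most $1$ on $F_e$ form the completion of $O_K[z,1/\Delta]$. The derivations $\partial/\partial z_j$ preserve this ring and commute with reduction. So the right side reduces to the unit
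$$\frac{\overline P(1,\psi(z))}{\det(\partial\psi_i/\partial z_j)}=\frac{\overline P(g(1,z))}{\det g}$$
on $\Ob$. By homogeneity, we may take $Q=(\overline P\circ g)/\det g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{prop}\label{single}
If $\phi:\Omega^d_{k,K}\to\Omega^{d'}_{k',K}$ is an isomorphism, then $d=d'$, $k=k'$ and $\phi\in PGL_{d+1}(k)$.
\end{prop}

\begin{proof}
The dimensions are equal, so we may use the notation of section \ref{sec:vertex}.

\emph{Step 1: each $s=s_P$ is a polynomial.} Let $E\subset K$ be the unramified extension of $k$ of degree $d+1$. The set $D=C\cap E^{d+1}$ consists of the ordered bases of $E$ over $k$. It is nonempty and open in $E^{d+1}$, hence Zariski dense in $K^{d+1}$. For $a,b\in D$, we apply lemma \ref{line} to the unit
$$f(z)=s(b+za)=z^{d+1}s(a+b/z)$$
on $\A^1\setminus S(a,b)$.

Take $\varpi\in k^*$ and one of the centers $\alpha_i\in S(a,b)\subset E$. Put $a'=\varpi a$ and $b'=b+\alpha_ia$, so that $f(\alpha_i+\varpi z)=s(b'+za')$. The norm $v\mapsto\max(|v(a')|,|v(b')|)$ on $V$ takes its values in $|E|=|k|$, so it has an orthogonal basis $e$ of vectors of norm $1$. This means that the polynomials $e_j(b')+ze_j(a')$ lie in $O_K[z]$ and have $\Fq$-linearly independent reductions. Each of the finitely many nontrivial $\Fq$-linear combinations of these reductions has at most one root. Hence $b'+za'\in C_e$ for all $z\in O_K$ outside finitely many residue classes. For these $z$, proposition \ref{reduce} shows that $\gamma f(\alpha_i+\varpi z)$ reduces to a fixed nonzero polynomial in $\bar z$. By lemma \ref{line}(2), $m_i\geq0$. By lemma \ref{line}(3), $f$ is a polynomial of degree $d+1$.

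Now fix $b\in D$, and write the Taylor series of $s$ at $b$ as $s(b+y)=\sum_mp_m(y)$, with $p_m$ homogeneous of degree $m$. We have just shown that for $m>d+1$ the polynomial $p_m$ vanishes on $D$, so it is zero. For an arbitrary point $a$ of $C$ we therefore have
$$s(b+za)=\sum_{m\leq d+1}p_m(a)z^m$$
for small $z$. The difference of the two sides, divided by $(z-\alpha_1)^{d+1}$, is analytic on $U_\varpi$ and has infinitely many zeros there once $\varpi$ is small. So the equality holds for all $z\notin S(a,b)$. Comparing leading terms at $\infty$ gives $s(a)=p_{d+1}(a)$.

\emph{Step 2: $\phi$ is projective linear.} Let $\nu$ be the Veronese embedding of $\PR^d$ by the monomials $P$ of degree $d+1$. Since $\phi^*(P/P')=s_P/s_{P'}$, the homogeneous coordinates of $\nu\circ\phi$ are the $s_P$. By step 1, $\nu\circ\phi=A\circ\nu$ for a square matrix $A$ over $K$. Drinfeld spaces are Zariski dense in $\PR^d$. So $\nu(\Omega')$ lies in no hyperplane, and $A$ is invertible. Taking Zariski closures, we see that $A$ maps $\nu(\PR^d)$ onto itself. Thus $\phi$ is the restriction of the automorphism $g=\nu^{-1}A\nu$ of $\PR^d$, which is an element of $PGL_{d+1}(K)$.

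\emph{Step 3: rationality.} Every hyperplane of $\PR^d_K$ has a Berkovich point which lies on no other hyperplane, for instance a Gauss point. So the hyperplanes disjoint from $\Omega$ are exactly the $k$-rational ones, and likewise for $\Omega'$. Hence $g^{-1}$ maps the set of $k'$-rational hyperplanes onto the set of $k$-rational hyperplanes. In particular, it takes the projective frame $T_0,\dots,T_d,\sum_iT_i$ of the dual space to a $k$-rational frame, so $g\in PGL_{d+1}(k)$. But then $g$ preserves the set of $k$-rational hyperplanes. The two sets therefore coincide, and $k=k'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T}]
Let $K$ be arbitrary again, and put $\X_i=\Omega^{d_i}_{k_i,K}$ and $\X=\prod_i\X_i$. The group $M\ltimes\prod_iPGL_{d_i+1}(k_i)$ acts on $\X$. The action is faithful, because $\X$ is Zariski dense in $\prod_i\PR^{d_i}_K$. We must show that every automorphism $\phi$ belongs to this group. An automorphism is determined by its affine coordinates, and extension of the ground field is injective on analytic functions. So we may replace $K$ by the completion of its algebraic closure.

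By proposition \ref{factor}, there are indices $\sigma(j)$ and morphisms $\phi_j:\X_{\sigma(j)}\to\X_j$ with
$$\phi(x_1,\dots,x_r)=\big(\phi_1(x_{\sigma(1)}),\dots,\phi_r(x_{\sigma(r)})\big).$$
Since $\phi$ is injective, $\sigma$ is surjective, and hence a permutation. Each $\phi_j$ is then an isomorphism: its inverse is the $\sigma(j)$-th component of $\phi^{-1}$, with all variables except the $j$-th fixed. By proposition \ref{single}, $\sigma\in M$ and $\phi_j\in PGL_{d_j+1}(k_j)$ for all $j$.
\end{proof}

\section{A corollary of the proof}

The same argument classifies the products themselves, which is theorem 3 of \cite{alon}.

\begin{corollary}
If $\prod_{i=1}^r\Omega^{d_i}_{k_i,K}$ and $\prod_{j=1}^{r'}\Omega^{d'_j}_{k'_j,K}$ are isomorphic over $K$, then the lists $(k_i,d_i)$ and $(k'_j,d'_j)$ agree up to order.
\end{corollary}

\begin{proof}
As above, we may take $K$ algebraically closed, and an isomorphism gives a surjection $\sigma:\{1,\dots,r'\}\to\{1,\dots,r\}$. By symmetry $r=r'$. So $\sigma$ is a bijection, the components are isomorphisms, and proposition \ref{single} applies to each of them.
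\end{proof}

\end{document}
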